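\documentclass[twoside,a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\parskip 1mm

\title{Unitary $4$-Groups and Cyclotomic Integers}
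\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{05B30, 20C15, 81P45}

\begin{abstract}
We give a short proof that there is no unitary $4$-group in any dimension $d\geq 3$, and deduce the
classification of unitary $t$-groups for all $t\geq 4$, due to Guralnick--Tiep and Bannai--Navarro--Rizo--Tiep.
The proof rests on the integrality of character values. It uses neither the classification of finite simple groups
nor a computer.
\end{abstract}

\maketitle

A unitary $t$-group is a finite group of unitary matrices that is also a unitary $t$-design, see \cite{RS}.
There are infinite families of such groups for $t\leq 3$. For $t\geq 4$, Bannai--Navarro--Rizo--Tiep \cite{BNRT}
showed that, up to scalars, the only example in dimension $d\geq 2$ is the binary icosahedral group in $\UU_2(\CC)$.

For $d\geq 5$, their proof quotes the solution of Larsen's eighth moment conjecture by Guralnick--Tiep \cite{GT}.
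That work reduces the problem to normalizers of extraspecial groups and to almost quasisimple groups, and treats
the latter using the classification of finite simple groups and of their representations of small degree.
For $d\leq 4$, the proof in \cite{BNRT} first lists all unitary $2$-groups, using \cite{M} and machine computation.
The aim of this note is to replace all of this by one direct argument, which looks at the field generated by the
traces rather than at the structure of the group. We are not aware of an earlier proof that avoids the
classification. Our subject is the case $t\geq 4$, that is, \cite[Theorem 1 and Corollary 2]{BNRT}. The lists of unitary $2$-groups and
$3$-groups in \cite{BNRT}, and the orthogonal and symplectic cases of \cite{GT}, are neither used nor reproved.

Let $V=\CC^d$ and $\cG=\GL(V)$. As in \cite{GT}, the {\it $2t$-moment} of a subgroup $G\leq \cG$ is
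$M_{2t}(G,V)=\dim\End_G(V^{\otimes t})$. If $G$ is compact, this is the mean of $|\tr(g)|^{2t}$ over $G$. Clearly
$M_{2t}(G,V)\geq M_{2t}(\cG,V)$, and equality holds for the Zariski dense subgroup $\UU(V)$. A finite subgroup $G<\UU(V)$ is a
{\it unitary $t$-group} if
\begin{equation}\label{unit}
  M_{2t}(G,V)=M_{2t}(\cG,V).
\end{equation}
We prove the following two statements.

\begin{thm}\label{main}
If $d\geq 3$, then $M_8(G,V)>M_8(\cG,V)$ for every finite subgroup $G$ of $\cG$.
\end{thm}

\begin{cor}\label{class}
Let $d\geq 2$ and $t\geq 4$. A finite subgroup $G<\UU_d(\CC)$ is a unitary $t$-group precisely when $d=2$,
$t\in\{4,5\}$, and $G=\bZ(G)H$ with $H\cong\SL_2(5)$.
\end{cor}

Here is the plan. Given a counterexample to Theorem \ref{main}, we rescale it and compare its character with the
Galois conjugates of that character. This shows that the traces generate $\Q(\zeta_m)$ with $m\in\{3,4,5,8,12\}$,
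where $\zeta_m$ is a primitive $m$th root of unity. For each of these fields we then write down a polynomial in the conjugates of the trace
that is non-negative on the group and positive at the identity, but whose mean is at most $0$.

Two older ideas are involved. Playing the moments of a design against the integrality of inner products is Venkov's
method for lattices (see \cite{N}), a relative of the linear programming method of \cite{DGS}. Averaging $|\chi(g)|^2$
over Galois conjugates goes back to Burnside. Thompson combined it with the following result of Siegel
\cite[Theorem III]{Si}; see \cite[Problem (3.15)]{Is} and \cite{Mi}. This is the only result we need beyond textbook material.

\begin{thm}[Siegel]\label{siegel}
Let $\gamma$ be a totally positive algebraic integer other than $1$ and $(3\pm\sqrt5)/2$. Then the arithmetic mean of the
conjugates of $\gamma$ is greater than $3/2$.
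\end{thm}

For a finite group $G<\cG$, let $\E[f]$ be the mean of a function $f$ on $G$. If $f$ is a character, then $\E[f]$ is a
non-negative integer. Let $\chi$ be the character afforded by $V$, and set
$$x:=\chi\overline\chi,\qquad \alpha:=x-1_G,$$
so that $\alpha$ is afforded by $\fsl(V)$. Complex conjugation commutes with all automorphisms of a cyclotomic field. Hence each
nonzero value of $x$ is totally positive, and, by Kronecker's theorem, a cyclotomic integer of absolute value $1$ is a root of unity.

We start with some standard consequences of \eqref{unit}, cf. \cite[Remark 2.3, Lemma 3.1]{GT}.

\begin{lem}\label{basic}
Suppose that a finite group $G<\cG$ satisfies \eqref{unit}.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $W=V^{\otimes a}\otimes (V^*)^{\otimes b}$ with $a+b\leq t$, then $\End_G(W)=\End_\cG(W)$. In particular, $G$ is irreducible on
every simple $\cG$-submodule of $W$, and \eqref{unit} also holds for all smaller $t$.
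\item If $t=4$ and $d\geq 3$, then
\begin{equation}\label{mom}
  \E[x]=1,\qquad \E[x^2]=2,\qquad \E[x^3]=6,\qquad \E[x^4]\leq 24.
\end{equation}
Moreover, $\alpha$ is irreducible and
\begin{equation}\label{dec}
  x^2=2\cdot 1_G+4\alpha+\beta,\qquad \alpha^2=1_G+2\alpha+\beta,
\end{equation}
where $\beta$ is a character all of whose irreducible constituents have degree greater than $d^2-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As a $\cG$-module, $\End(W)\cong\End(V)^{\otimes(a+b)}$ embeds in $\End(V)^{\otimes t}$ by tensoring with the identity.
By \eqref{unit}, every $G$-fixed vector of the latter module is $\cG$-fixed.

(ii) By Schur--Weyl duality, $M_{2k}(\cG,V)\leq k!$, with equality if $k\leq d$. This gives \eqref{mom}.
Next, $(V\otimes V^*)^{\otimes 2}$ is the sum of two trivial modules, four copies of $\fsl(V)$, and the traceless parts of
$$\Sym^2V\otimes\Sym^2V^*,\quad \Sym^2V\otimes\wedge^2V^*,\quad \wedge^2V\otimes\Sym^2V^*,\quad \wedge^2V\otimes\wedge^2V^*.$$
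These four parts have dimensions
$$\frac{d^2(d-1)(d+3)}{4},\quad \frac{(d^2-1)(d^2-4)}{4},\quad \frac{(d^2-1)(d^2-4)}{4},\quad \frac{d^2(d+1)(d-3)}{4}.$$
The last one is zero if $d=3$. Apart from this, they are simple $\cG$-modules of dimension greater than $d^2-1$. Now apply (i).
\end{proof}

By a {\it counterexample} we mean a finite group $G<\cG$ with $d\geq 3$ and $M_8(G,V)=M_8(\cG,V)$. We will use the polynomials
$$P(X):=X(X-1)(X-4)(X-9),\qquad R(X):=X(X-1)(X-4)(X-5).$$
Since $P=X^4-14X^3+49X^2-36X$ and $R=X^4-10X^3+29X^2-20X$, it follows from \eqref{mom} that every counterexample satisfies
\begin{equation}\label{PR}
  \E[P(x)]\leq 2,\qquad \E[R(x)]\leq 2.
\end{equation}
Note that $R$ is non-negative on $\Z$.

Let $K:=\Q(\chi)$ and $F:=\Q(x)$ be the fields generated by the values of $\chi$ and of $x$. The moments and the field $F$ depend only on the
image of $G$ in $\mathrm{PGL}(V)$, but $K$ does not. Our first task is to make $K$ small.

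\begin{prop}\label{scale}
If there is a counterexample, then there is one with $[K:F]=2$.
\end{prop}

\begin{proof}
(a) Let $G$ be a counterexample. We claim that $G$ is generated by $[G,G]$ and the elements $g$ with $x(g)=1$. The argument is
a variant of Burnside's proof that nonlinear irreducible characters have zeros.

If the claim fails, then there is a linear character $\lambda\neq 1_G$, with kernel $N$ say, such that $\alpha$ has no zero on $G\smallsetminus N$.
By \eqref{dec}, $1_G$ is the only linear constituent of $\alpha^2$, and it occurs once. Since $G/N$ is abelian, Frobenius reciprocity shows that $\alpha^2$ has mean $1$ on $N$ as well as on $G$.
So it has mean $1$ on $G\smallsetminus N$. This set is stable under $g\mapsto g^k$ for $k$ coprime to $|G|$, so
$\prod_{g\notin N}\alpha(g)^2$ is a positive rational integer. The arithmetic-geometric mean inequality now forces $\alpha^2=1$ on $G\smallsetminus N$.
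Thus $2\alpha+\beta$ vanishes outside $N$, that is, $\lambda(2\alpha+\beta)=2\alpha+\beta$. Comparing the constituents of degree $d^2-1$, we get
$\lambda\alpha=\alpha$. Hence $\alpha$ vanishes outside $N$, a contradiction.

\smallskip
(b) If $x(g)=1$, then $\chi(g)$ is a root of unity. So $[G,G]$ and the elements $\chi(g)^{-1}g$ with $x(g)=1$ generate a finite group.
By (a), it has the same image in $\mathrm{PGL}(V)$ as $G$, hence the same moments and the same derived subgroup. Replacing $G$ by this group,
we may assume that $G$ is generated by $[G,G]$ and elements of trace $1$.

\smallskip
(c) Let $\sigma\in\Gal(K/F)$, and let $V^\sigma$ be a module affording $\chi^\sigma$. As $\alpha^\sigma=\alpha$, there is an isomorphism of $G$-modules
$f:\fsl(V)\to\fsl(V^\sigma)$. By Lemma \ref{basic}(i), the $G$-invariant trilinear forms on $\fsl(V)$ are $\cG$-invariant, so by Schur--Weyl duality they are spanned by
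$\tr(ABC)$ and $\tr(BAC)$. Therefore the alternating $G$-equivariant product $(A,B)\mapsto f^{-1}[f(A),f(B)]$ is a nonzero multiple of the Lie bracket.
After multiplying $f$ by a scalar, we may assume that it is an isomorphism of Lie algebras.

Every automorphism of $\fsl_d(\CC)$ has the form $A\mapsto BAB^{-1}$ or $A\mapsto -BA^{\top}B^{-1}$, see \cite[Chapter IX]{J}. So $f$ is induced by a
linear isomorphism from $V$ or $V^*$ onto $V^\sigma$. Under this identification, the two actions of any $g\in G$ on $V^\sigma$ induce the same map on $\fsl(V^\sigma)$, and so they
differ by a scalar. Thus $\chi^\sigma=\lambda\chi$ or $\chi^\sigma=\lambda\overline\chi$ for some linear character $\lambda$. In either case $\lambda(g)=1$ whenever
$\chi(g)=1$, so $\lambda=1_G$ by (b). Hence $\sigma$ is the identity or complex conjugation. Finally, $F$ is real but $K$ is not: indeed
$\E[\chi^2]=0$, since $\Sym^2V$ and $\wedge^2V$ are irreducible of dimension greater than $1$.
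\end{proof}

Until the end of the proof of Theorem \ref{main}, $G$ is a counterexample with $[K:F]=2$. Put $n:=[F:\Q]$, let $x=x_1,\ldots,x_n$ be the distinct Galois conjugates of
the character $x$, and let
$$T:=x_1+\cdots+x_n,$$
a character with values in $\Z$. The next lemma says that, on average, $T$ is small where two conjugates of $x$, or of $\chi$, disagree.

\begin{lem}\label{mixed}
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $i\neq j$, let $\Delta:=(x_i-x_j)^2$, and let $k$ be any index other than $i,j$. Then
$$\E[\Delta]=2,\qquad \E[\Delta(x_i+x_j-4)]=0,\qquad \E[\Delta(x_k-1)]\leq 0.$$
Consequently, $\E[\Delta(T-n-2)]\leq 0$.
\item Let $1\neq\sigma\in\Gal(K/\Q)$ and $D:=|\chi-\chi^\sigma|^2$. Then
$$\E[D]=2,\qquad \E[D(T-n-1)]\leq 0.$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) The characters $x_i-1_G$ are distinct and irreducible of degree $d^2-1$. So $\E[x_ix_j]=1$, and $\E[x_i^2x_j]=2$ by \eqref{dec}.
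Also $\E[x_ix_jx_k]\geq 1$, since each factor contains $1_G$. Together with \eqref{mom}, this gives
$$\E[\Delta]=2-2+2=2,\qquad \E[\Delta x_i]=\E[\Delta x_j]=6-4+2=4,\qquad \E[\Delta x_k]\leq 2-2+2=2.$$

(ii) As $\chi$ and $\chi^\sigma$ are distinct irreducible characters, $\E[D]=2$. Furthermore, $\E[xT]=\E[x^\sigma T]=n+1$ and
$\chi\overline{\chi^\sigma}T$ is a character. Hence
$\E[DT]=2(n+1)-2\,\E[\chi\overline{\chi^\sigma}T]\leq 2(n+1)$.
\end{proof}

On the other hand, totally positive algebraic integers cannot have very small trace. This leaves only five possibilities for $K$.

\begin{prop}\label{field}
We have $K=\Q(\zeta_m)$ for some $m\in\{3,4,5,8,12\}$.
\end{prop}

\begin{proof}
(a) First we show that $n\leq 2$. Assume that $n\geq 3$. If $x(g)$ is irrational, then $T(g)\geq 3n/2$ by Theorem \ref{siegel}, and so $T(g)\geq n+2$ as $T(g)\in\Z$.
Thus each function $(x_i-x_j)^2(T-n-2)$ is non-negative, and by Lemma \ref{mixed}(i) it is zero. In other words, $T(g)=n+2$ whenever $x(g)$ is irrational.
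Since $n\geq 3$, some value of $x$ lies outside $\Q(\sqrt5)$. For this value Theorem \ref{siegel} gives $n+2>3n/2$. Hence $n=3$.

Now consider the function
$$(x_1-x_2)^2(x_3-1)+(x_2-x_3)^2(x_1-1)+(x_3-x_1)^2(x_2-1).$$
It vanishes where $x$ is rational, and its mean is at most $0$ by Lemma \ref{mixed}(i). So it is at most $0$ at some $g$ with $x(g)$ irrational. The positive numbers
$x_i(g)$ are the roots of an irreducible polynomial $X^3-5X^2+bX-c\in\Z[X]$, and the value of our function at $g$ is $(5b-9c)-(50-6b)$.
Using also the arithmetic-geometric mean inequality and Newton's inequality, we obtain
$$11b\leq 9c+50,\qquad 1\leq c\leq (5/3)^3<5,\qquad b\geq\sqrt{15c}.$$
The solutions are $(b,c)=(4,1)$, $(5,1)$, $(6,2)$, $(7,3)$. The first cubic has discriminant $-23$, so its roots are not all real.
The other three vanish at $1$, so they are reducible. This contradiction shows that $n\leq 2$.

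\smallskip
(b) As $[K:\Q]=2n\in\{2,4\}$, it remains to show that $K$ is generated by roots of unity. If not, then some $1\neq\sigma\in\Gal(K/\Q)$ fixes all roots of unity in $K$.
Consider the non-empty set
$$S:=\{g\in G\mid \chi^\sigma(g)\neq\chi(g)\}.$$
For $g\in S$, the value $\chi(g)$ is neither zero nor a root of unity, so $x(g)\neq 0,1$. Since $\prod_i x_i(g)\geq 1$, the arithmetic-geometric mean inequality gives $T(g)>n$.
By Lemma \ref{mixed}(ii), it follows that $T=n+1$ on $S$.

Suppose $n=1$. Then $x=2$ and $|\chi-\chi^\sigma|^2\leq 8$ on $S$. As $\E[|\chi-\chi^\sigma|^2]=2$, we get $|S|\geq |G|/4$. But $R(x)\geq 0$ on $G$ and
$R(2)=12$, so $\E[R(x)]\geq 3$, contrary to \eqref{PR}.

Suppose $n=2$, and let $g\in S$. Then $x(g)$ is a totally positive quadratic integer of trace $3$, so $x(g)=\varphi^{\pm2}$, where $\varphi:=(1+\sqrt5)/2$.
Hence $F=\Q(\sqrt5)$, and $\chi(g)$ is the product of $\varphi^{\pm1}$ and a root of unity in $K$. Since $\sigma$ moves $\chi(g)$, it moves $\varphi$, and therefore it moves
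every irrational value of $x$. So $S$ contains all elements at which $x_1\neq x_2$, and $T=3$ at these elements. Now Lemma \ref{mixed}(i) gives the contradiction
\[0=\E[(x_1-x_2)^2(T-4)]=-\E[(x_1-x_2)^2]=-2.\qedhere\]
\end{proof}

The two imaginary quadratic fields require one more inequality, which holds for every finite subgroup of $\cG$.

\begin{lem}\label{insert}
Let $e\geq 1$ and $r:=\min(d,e+1)$. Then $\E[\chi^e x]\geq r\,\E[\chi^e]$.
\end{lem}

\begin{proof}
The space $I$ of $G$-invariant $e$-linear forms on $V$ has dimension $\E[\chi^e]$. The space $J$ of $G$-equivariant multilinear maps
$V^{e+1}\to V$ has dimension $\E[\chi^{e+1}\overline\chi]=\E[\chi^ex]$. Send $(f_1,\ldots,f_r)\in I^r$ to the element
$$(v_1,\ldots,v_{e+1})\mapsto\sum_{i=1}^r f_i(v_1,\ldots,v_{i-1},v_{i+1},\ldots,v_{e+1})\,v_i$$
of $J$. If this element is zero, then all the coefficients in the sum vanish whenever $v_1,\ldots,v_r$ are linearly independent. Such tuples are dense because $r\leq d$, so all $f_i$ are zero.
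Thus $I^r$ embeds in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{scale} and \ref{field}, it suffices to rule out the following three cases for $K=\Q(\zeta_m)$. In each of them, $\chi$ takes values in $\Z[\zeta_m]$.

\smallskip
$\bullet$ {\bf The case $m=8$ or $12$}. Let $\sigma$ be the automorphism $\zeta_m\mapsto-\zeta_m$ of $K$. It is neither the identity nor complex conjugation, so $x^\sigma=x_2$.
The function $\eta:=(\chi+\chi^\sigma)/2$ takes values in $\Z[\zeta_m^2]$, which is $\Z[\zeta_4]$ or $\Z[\zeta_3]$. So $|\eta|^2$ takes values in $\Z$. Clearly $\E[|\eta|^2]=1/2$.

We claim that $\chi^2$, $\chi\chi^\sigma$, $(\chi^\sigma)^2$ are pairwise orthogonal. As $\E[x_1x_2]=1$, the character $\chi\chi^\sigma$ is irreducible of degree $d^2$, whereas
the irreducible constituents of the other two have degree $d(d\pm1)/2$. Suppose that $\psi$ is a common irreducible constituent of $\chi^2$ and $(\chi^\sigma)^2$. Then $\psi$ is afforded by
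$W=\Sym^2V^\sigma$ or $\wedge^2V^\sigma$. Since $d\geq3$, the simple Lie algebra $\fsl(V^\sigma)$ acts nontrivially on $W$, and so it embeds in $\End(W)$ as a $G$-module. Hence $\alpha^\sigma\neq\alpha$ is a
constituent of $\psi\overline\psi$, and so of $x^2$. This contradicts \eqref{dec} and proves the claim.

From $4\eta^2=\chi^2+2\chi\chi^\sigma+(\chi^\sigma)^2$ we now get $\E[|\eta|^4]=(2+4+2)/16=1/2$. So $|\eta|^2(|\eta|^2-1)$ has mean $0$. But this function is non-negative on $G$ and
positive at the identity, a contradiction.

\smallskip
$\bullet$ {\bf The case $m=5$}. Here $F=\Q(\sqrt5)$. By \eqref{PR} and Lemma \ref{mixed}(i), the function
$$\Phi:=\frac{R(x_1)+R(x_2)}{2}-(x_1-x_2)^2$$
has mean at most $0$, and $\Phi(1)=R(d^2)>0$. So it is enough to show that $\Phi(g)\geq 0$ for all $g\in G$.
Write $x_1(g),x_2(g)=(u\pm k\sqrt5)/2$, where $u,k\geq 0$ are integers of the same parity and $u\geq k\sqrt5$. Set $a:=u-5$. The identity
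$R(X)=\bigl((X-\frac52)^2-\frac{17}{4}\bigr)^2-4$ gives
\begin{equation}\label{phi}
  \Phi(g)=\left(\frac{a^2+5k^2-17}{4}\right)^2+\frac{5k^2(a^2-4)}{4}-4.
\end{equation}
If $k=0$, then $x(g)\in\Z$ and $\Phi(g)=R(x(g))\geq 0$. If $k=1$, then $a=2j$ with $j\in\Z$, and \eqref{phi} becomes $\Phi(g)=j^4-j^2\geq 0$.
The pair $(k,u)=(2,6)$ does not occur: it would give $N_{K/\Q}(\chi(g))=x_1(g)x_2(g)=4$, whereas $2$ is inert in $\Z[\zeta_5]$ and so every even norm is divisible by $16$.
In the remaining cases, either $k=2$ and $a\geq 3$, or $k\geq 3$ and $a\geq 2$. Then the first term in \eqref{phi} is at least $9$ and the second is non-negative, so $\Phi(g)>0$.

\smallskip
$\bullet$ {\bf The case $m=3$ or $4$}. First we note that $d\geq 6$. Indeed, for $d=3,4,5$ the irreducible $G$-module $\Sym^4V$ has dimension $15$, $35$, $70$, so $G$ has an element of
order $p=5,7,7$, respectively. Its characteristic polynomial has coefficients in $K\cap\Q(\zeta_p)=\Q$, and so is divisible by the $p$th cyclotomic polynomial. This is impossible, as $p-1>d$.

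Let $(e,c,s):=(4,2,\frac{15}{4})$ if $m=4$, and $(e,c,s):=(6,\frac{8}{27},\frac{21}{4})$ if $m=3$, so that $e$ is the number of units of $\Z[\zeta_m]$. Define
$$\Psi:=P(x)+c\,(x-s)\bigl(x^{e/2}-\re\chi^e\bigr).$$
We claim that $\Psi\geq 0$ on $G$. The last factor is always non-negative, so this is clear where $x\geq 9$. Also, $\Psi(g)$ depends only on $\chi(g)$ up to units and complex
conjugation, and it vanishes if $\chi(g)\in\{0,1,2\}$. The other possibilities with $x(g)<9$ are the following.
$$\begin{array}{|c|c||c|r|r|r|}\hline
 m & \chi & x & P(x) & x^{e/2}-\re\chi^e & \Psi\\ \hline\hline
 4 & 1+\sqrt{-1} & 2 & 28 & 8 & 0\\
 4 & 2+\sqrt{-1} & 5 & -80 & 32 & 0\\
 4 & 2+2\sqrt{-1} & 8 & -224 & 128 & 864\\ \hline
 3 & \sqrt{-3} & 3 & 36 & 54 & 0\\
 3 & 2+\sqrt{-3} & 7 & -252 & 486 & 0\\ \hline
\end{array}$$
This proves the claim. On the other hand, $\min(d,e+1)>s$ since $d\geq 6$, and so $\E[(x-s)\chi^e]\geq 0$ by Lemma \ref{insert}. Hence, by \eqref{mom} and \eqref{PR},
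$$\E[\Psi]\leq 2+c\,\E[(x-s)x^{e/2}]\leq
\begin{cases}
 2+2\bigl(6-\frac{15}{2}\bigr)=-1, & m=4,\\[1mm]
 2+\frac{8}{27}\bigl(24-\frac{63}{2}\bigr)=-\frac29, & m=3.
\end{cases}$$
This final contradiction proves the theorem.
\end{proof}

It remains to treat dimension $2$, where the argument is classical, cf. \cite[Lemma 8]{BNRT}.

\begin{proof}[Proof of Corollary \ref{class}]
Let $G$ be a unitary $t$-group with $t\geq 4$. By Lemma \ref{basic}(i) and Theorem \ref{main}, we have $d=2$, and $G$ is irreducible on $V$ and on $\Sym^4V$.
So $\bZ(G)$ consists of scalars, and $G/\bZ(G)$ is a finite subgroup of $\mathrm{PU}_2(\CC)\cong\SO_3(\mathbb R)$ with an irreducible module
$\Sym^4V\otimes\det^{-2}$ of dimension $5$. The finite subgroups of $\SO_3(\mathbb R)$ are the cyclic and dihedral groups, $\mathsf A_4$, $\mathsf S_4$, and $\mathsf A_5$, and only the last
has such a module. Hence $G=\bZ(G)H$, where $H:=[G,G]<\SL(V)$ maps onto $\mathsf A_5$. As $H$ has even order, it contains the unique involution $-1$ of $\SL(V)$.
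So $H$ is the binary icosahedral group $\SL_2(5)$.

Conversely, let $d=2$ and $G=\bZ(G)H$ with $H\cong\SL_2(5)$. Then the image of $G$ in $\SO_3(\mathbb R)$ is $\mathsf A_5$, and $x(g)=2+2\cos\theta$ if $g$ maps to a rotation through $\theta$.
So $x$ takes the values $4$, $0$, $1$, $\varphi^2$, $\varphi^{-2}$ on $1$, $15$, $20$, $12$, $12$ elements of $\mathsf A_5$, respectively, and
$$M_{2t}(G,V)=\frac{4^t+20+12(\varphi^{2t}+\varphi^{-2t})}{60}.$$
For $t=4,5,6$ this equals $14$, $42$, $133$, while $M_{2t}(\cG,V)$ is the Catalan number $14$, $42$, $132$. Thus \eqref{unit} holds for $t=4,5$ and fails for $t=6$.
By Lemma \ref{basic}(i), it fails for all $t\geq 6$.
\end{proof}

\end{document}
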